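# A two-sided Elliott-landscape law for light absorption in disordered semiconductor alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization landscape provides a closed-form model of light absorption in disordered alloys, but this model has no error bound and omits the electron-hole attraction. We extend it to interacting pairs and prove that the extension controls the exact spectrum. The new formula averages Elliott's spectrum over two effective potentials, one for the 1s exciton and one for the remaining transitions. It requires four linear problems in three dimensions and one convolution. For type-I alloys and any tolerance $\eta$, the exact integrated absorption lies, at all energies, between $1-\eta$ and $1+\eta$ times this formula, up to a constant dilation of the energy axis. The dilation depends only on $\eta$ and on the ratio of the band offsets. It is independent of the disorder, the sample size, the masses and the Coulomb strength. Without interaction, we obtain two-sided bounds for the Wigner-Weyl-landscape formula of Banon *et al.*, including position-dependent masses.

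## I. Introduction

In nitride alloys, composition fluctuations are strong enough to localize carriers, and they reshape the absorption edge. The Coulomb attraction between the electron and the hole acts on the same part of the spectrum. In a perfect crystal its effect is given exactly by Elliott's formula [1]. In an alloy one has to solve a Schrödinger equation in six dimensions, which has been done numerically for InGaN quantum wells [2,3]. Analytical treatments usually reduce the exciton to its center of mass, moving in a potential averaged over the 1s orbital [4]. This presupposes that the disorder barely deforms the orbital.

The localization landscape [5,6] offers another route. Banon *et al.* [7] combined it with a phase-space argument to express the absorption of independent carriers through an effective band gap. They tested the formula numerically in one and two dimensions. Its derivation is heuristic, and they left the Coulomb interaction as an open problem. A similar approximation was proposed for one-particle spectral functions [8].

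The rigorous results in this area concern other quantities or regimes. David, Filoche and Mayboroda [9] bounded the one-particle integrated density of states from both sides by a landscape counting function. Bachmann, Froese and Schraven [10] obtained such bounds in terms of the volume of sublevel sets of the effective potential, under Kato-type and doubling conditions. These results count states, whereas absorption weights them by optical matrix elements. For absorption itself, band-edge asymptotics are known for independent carriers [11,12]. We know of no landscape bound on the absorption spectrum, with or without interaction.

Here we establish such a bound for the full Coulomb problem in three dimensions. Section II defines the model. Section III introduces an exciton landscape and states the law, which is proved in Sec. IV. Section V examines limiting cases. One-particle estimates and trial-state computations are collected in the appendices.

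## II. Disordered semiconductor alloys

### A. The effective mass approximation

We set $\hbar=1$. The band edges $E_c$ and $E_v$ are bounded measurable functions on $\mathbb R^3$, periodic with a cubic supercell $\Omega$ of arbitrary side $L$. The electron and hole Hamiltonians are

$$h_j=-\frac{\Delta}{2m_j}+V_j\quad(j=e,h),\qquad V_e=E_c-\min E_c,\qquad V_h=\max E_v-E_v. \tag{1}$$

More generally, $V_e$ and $V_h$ may be any bounded nonnegative periodic functions. The masses are constant, except in Appendix C, and $m_e\le m_h$. We write $M=m_e+m_h$ and $\mu=m_em_h/M$. Unless otherwise stated, we assume that for some $K\ge1$

$$V_h\le KV_e. \tag{2}$$

This holds whenever a fixed fraction $\gamma\in(0,1]$ of the gap variation goes to the conduction band. For the InGaN model of Ref. [7], $\gamma=0.63$ and one can take $K=1$.

### B. Electron-hole pair states

Let $x$ and $y$ be the electron and hole positions, $\rho=x-y$, and $\kappa\ge0$ the Coulomb strength. The Bohr radius is $a=1/\mu\kappa$ and the Rydberg energy is $R=1/2\mu a^2$. The pair Hamiltonian is

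$$H=h_e(x)+h_h(y)-\frac{\kappa}{|x-y|}+R. \tag{3}$$

Light creates pairs of zero total quasi-momentum. Hence $H$ acts on functions that are invariant when $x$ and $y$ are shifted by the same period, with $\|\Psi\|^2=\int_\Omega dy\int_{\mathbb R^3}dx\,|\Psi|^2$. Its domain is the Sobolev space $H^2$.

Let $\phi(\rho)=e^{-|\rho|/a}$, with $\phi=1$ if $\kappa=0$. Writing $\Psi=\phi F$ gives

$$\langle\Psi|H|\Psi\rangle=\iint\phi^2\left[\frac{|\nabla_xF|^2}{2m_e}+\frac{|\nabla_yF|^2}{2m_h}+\big(V_e(x)+V_h(y)\big)|F|^2\right], \tag{4}$$

so that $H\ge0$. The energy $E$ corresponds to the photon energy $\omega=E+\min E_c-\max E_v-R$.

## III. Light absorption

### A. Absorption with the Coulomb interaction

The optical amplitude of a pair state is $\sigma(\Psi)=\int_\Omega\Psi(y,y)\,dy$, a continuous functional on $H^2$. Let $P_E$ be the spectral projection of $H$ on $[0,E]$. The total oscillator strength below $E$ is

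$$\mathcal N(E)=\sup\big\{|\sigma(\Psi)|^2:\ \Psi=P_E\Psi,\ \|\Psi\|=1\big\}. \tag{5}$$

For discrete levels this equals $\sum_{E_n\le E}|\sigma(\Psi_n)|^2$. The absorption coefficient is proportional to $|\Omega|^{-1}d\mathcal N/dE$, with the optical prefactor of Ref. [7]. For $\kappa=0$, $d\mathcal N/dE$ is the spectral coupling density of that work, averaged over the Brillouin zone of the supercell.

When $V_e=V_h=0$, Elliott's formula reads $\mathcal N(E)/|\Omega|=\Theta(E)/\pi a^3+n^*(E)$, where $\Theta$ is the Heaviside function. The first term is the 1s line, and

$$n^*(E)=\sum_{j\ge2}\frac{\Theta(E-R+R/j^2)}{\pi a^3j^3}+\frac{(2\mu)^{3/2}}{2\pi}\int_0^{(E-R)_+}\frac{\sqrt R\,ds}{1-e^{-2\pi\sqrt{R/s}}}. \tag{6}$$

For $\kappa=0$, $n^*(E)=(2\mu E)_+^{3/2}/6\pi^2$.

Throughout, $c$ and $C$ denote positive constants that may change from line to line. They may depend on the tolerance $\eta$, and on $K$ where Eq. (2) is used, but on nothing else. The function $n^*$ vanishes below $3R/4$, and

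$$n^*(E)\le C(\mu E)^{3/2}\quad(E\ge0),\qquad n^*(E)\ge c(\mu E)^{3/2}\quad(E\ge2R). \tag{7}$$

Let $h_0=-\Delta/2\mu-\kappa/|\rho|+R$, and let $G_\Lambda=(h_0+\Lambda)^{-1}\delta$ for $\Lambda>0$. By the Feynman-Kac formula, nonnegative potentials lower the positive resolvent kernel. Since $\sigma$ is a positive functional,

$$\sigma(\Psi)=\langle\Sigma_\Lambda|(H+\Lambda)\Psi\rangle\qquad\text{with}\qquad0\le\Sigma_\Lambda(x,y)\le G_\Lambda(x-y). \tag{8}$$

Integrating $(E+\Lambda)^{-2}$ against Elliott's spectrum gives

$$\|G_\Lambda\|^2\le\frac1{\pi a^3\Lambda^2}+\frac{C\mu^{3/2}}{(R+\Lambda)^{1/2}}. \tag{9}$$

In particular, $\Lambda^2\|G_\Lambda\|^2\le C(\mu\Lambda)^{3/2}$ for $\Lambda\ge R$.

### B. Localization landscapes and effective potentials

The landscape $\mathcal L$ of an operator $h=-\Delta/2m+V$ is the periodic solution of $h\mathcal L=1$. Its effective potential is $W=1/\mathcal L$, with $W=0$ if $V=0$. The effective gap of Ref. [7] is

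$$W_g=W_e+W_h. \tag{10}$$

The 1s exciton needs its own landscape. Let $p(r)=e^{-2|r|/a}/\pi a^3$ and $\varepsilon_a=8/m_ea^2$, which lies between $8R$ and $16R$. We define

$$v=\varepsilon_a(h_e+\varepsilon_a)^{-1}1,\qquad Q=1-p*v,\qquad U=\frac{\varepsilon_aQ}{1-Q}. \tag{11}$$

The potential $U(y)$ plays the role of the energy cost of the electron cloud around a hole at $y$. It is a nonperturbative counterpart of the orbital average of Ref. [4]. Because we average the shifted landscape $v$ rather than $V_e$, a small obstacle has a bounded effect however high it is. We call $W_X$ the effective potential of

$$h_X=-\frac{\Delta}{2M}+V_h+U. \tag{12}$$

### C. The Elliott-landscape law

We write $|\{W\le E\}|$ for the volume of the part of $\Omega$ where $W\le E$, and set

$$\mathcal N_{\rm EL}(E)=\frac{|\{W_X\le E\}|}{\pi a^3}+\int_\Omega n^*\big(E-W_g(r)\big)\,dr. \tag{13}$$

The first term is absent when $\kappa=0$.

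**Theorem.** *For every $\eta\in(0,1)$ and $K\ge1$ there is a constant $\Gamma=\Gamma(\eta,K)$ such that, under Eq. (2), for all $E>0$,*

$$(1-\eta)\,\mathcal N_{\rm EL}(E/\Gamma)\ \le\ \mathcal N(E)\ \le\ (1+\eta)\,\mathcal N_{\rm EL}(\Gamma E). \tag{14}$$

*Without Eq. (2), the same inequalities hold for $0<E\le1/(\Gamma Ma^2)$, with $\Gamma=\Gamma(\eta)$.*

The constant is the same for all realizations and all $L$, so Eq. (14) also holds after disorder averaging. The second statement covers arbitrary band profiles, including those produced by piezoelectric fields. The first term of Eq. (13) makes the 1s oscillator strength proportional to a localization volume, as in the giant oscillator strength of bound excitons [13]. The theorem identifies this volume and its coefficient.

For $\kappa=0$, Eq. (13) is the integrated Wigner-Weyl-landscape formula $\mathcal N_{\rm WWL}$ of Ref. [7]. Since $\mathcal N_{\rm WWL}(sE)\ge s^{3/2}\mathcal N_{\rm WWL}(E)$ for $s\ge1$, the prefactors can be absorbed into the dilation:

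$$\mathcal N_{\rm WWL}(E/\Gamma)\le\mathcal N(E)\le\mathcal N_{\rm WWL}(\Gamma E). \tag{15}$$

Appendix C extends Eq. (15) to position-dependent masses.

## IV. Derivation of the law

The upper bounds follow by confining all states below $E$ to the wells of an effective potential. The lower bounds follow by placing an optically bright trial state in each well.

### A. One-particle estimates

Consider $h=-\Delta/2m+V$ with $V\ge0$ bounded and periodic. For an energy $\varepsilon>0$, set $\ell=(2m\varepsilon)^{-1/2}$, $w=\varepsilon(h+\varepsilon)^{-1}1$ and $q=1-w$. By the maximum principle, $0<w\le\min(1,\varepsilon\mathcal L)$, and $w$ increases with $\varepsilon$ and decreases with $V$. The function $w$ satisfies

$$-\ell^2\Delta w+Vw/\varepsilon=q. \tag{16}$$

The associated energy density is $\mathcal E[\zeta]=(1-\zeta)^2+\ell^2|\nabla\zeta|^2+V\zeta^2/\varepsilon$.

Let $k_\lambda(r)\propto\exp\big(-\tfrac12\sqrt{1+|r|^2/\lambda^2}\big)$ have unit integral, and write $\langle F\rangle_{z,\lambda}=(k_\lambda*F)(z)$. The central quantity is

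$$D(z)=\langle q\rangle_{z,\ell},\qquad 0\le D\le1,\qquad|\nabla D|\le D/2\ell.$$

Subscripts $e$, $h$, $X$ indicate the operator to which these objects refer. Appendix A proves the following four estimates, with absolute constants.

*Near-minimality.* For $\lambda\ge\ell$, any $z$ and any real $\zeta\in H^1_{\rm loc}$,

$$\tfrac34\langle q\rangle_{z,\lambda}\le\langle\mathcal E[w]\rangle_{z,\lambda}\le\tfrac52\langle q\rangle_{z,\lambda},\qquad\langle\mathcal E[w]\rangle_{z,\lambda}\le9\langle\mathcal E[\zeta]\rangle_{z,\lambda}. \tag{17}$$

*Uncertainty principle.* Locally, and as a form inequality on $\Omega$ or on $\mathbb R^3$,

$$\Big\langle\frac{|\nabla F|^2}{2m}+V|F|^2\Big\rangle_{z,\ell}\ge c\varepsilon D(z)\langle|F|^2\rangle_{z,\ell},\qquad h\ge c\varepsilon D. \tag{18}$$

*From $W$ to $D$.* For $A=\{W\le t\}$,

$$\int_AV\le t|A|,\qquad\int_AD\le C\frac t\varepsilon|A|. \tag{19}$$

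*From $D$ to $W$.* For $0<\delta<1/2$,

$$(1-2\delta)\,|\{D\le\delta\}|\le|\{W\le2\varepsilon\}|. \tag{20}$$

We draw two consequences. First, Eq. (2) and $m_e\le m_h$ imply $\mathcal E_h\le K\mathcal E_e$ at equal $\varepsilon$, and hence

$$\langle q_h\rangle_{z,\ell_e}\le CD_e(z),\qquad|\{W_e\le t\}|\le2\,|\{W_g\le Ct\}|. \tag{21}$$

The first inequality is Eq. (17) for the hole, with $\zeta=w_e$. For the second, take $A=\{W_e\le t\}$ and $\varepsilon$ a large multiple of $t$. Equation (19) then gives $\int_Ak_{\ell_e}*(q_e+q_h)\le|A|/4$. The set $S=\{q_e+q_h\le1/2\}$ therefore satisfies $|S|\ge\int_Ak_{\ell_e}*1_S\ge|A|/2$, and $W_g\le4\varepsilon$ on $S$.

Second, $v$ is the function $w_e$ at energy $\varepsilon_a$, for which $\ell=a/4$. The kernels $p$ and $k_{a/4}$ are within constant factors of each other. Equation (17) and the bound $|\nabla p|\le2p/a$ give

$$p*\big(|\nabla v|^2/m_e+V_ev^2\big)\le C\varepsilon_aQ,\qquad|\nabla Q|\le2Q/a. \tag{22}$$

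### B. Upper bounds

*Confinement of the pair.* The hydrogen ground-state energy gives $-\Delta_x/4m_e-\kappa/|x-y|\ge-m_e\kappa^2\ge-4R$. Thus $H\ge h_e/2-4R$, and Eq. (18) yields

$$H\ge c\varepsilon D_e(x)-4R. \tag{23}$$

At low energy we use Eq. (4) in two ways. Applying the local form of Eq. (18) in $x$, at fixed $y$, gives $H\ge c\varepsilon_aQ(y)$. We also have

$$|\nabla_xF|^2/m_e+|\nabla_yF|^2/m_h\ge|(\nabla_x+\nabla_y)F|^2/M,$$

and $\phi$ is constant along this direction. Averaging the two bounds gives $H\ge c\bar h$, where $\bar h=-\Delta/2M+V_h+\varepsilon_aQ$ acts on $y$ at fixed $\rho$. Hence $H\ge c\varepsilon\bar D(y)$.

To pass from $\bar h$ to $h_X$, let $\vartheta=\min\big(1,(2-4Q)_+\big)$. Then $U\vartheta^2\le2\varepsilon_aQ$ and $(1-\vartheta)^2\le4Q$, while Eq. (22) gives $|\nabla\vartheta|^2/2M\le4\varepsilon_aQ$. For $\varepsilon\le\varepsilon_a$ it follows that $\mathcal E_X[\vartheta\bar w]\le C\bar{\mathcal E}[\bar w]$. By Eq. (17), $D_X\le C\bar D$, and therefore

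$$H\ge c\varepsilon D_X(y)\qquad(\varepsilon\le\varepsilon_a). \tag{24}$$

*Decay away from the wells.* Let $\xi$ be $x$ or $y$, and let $m$ be the corresponding mass. Suppose that a closed set $Z\subset\Omega$ and a number $\nu\ge4E$ satisfy

$$\tilde H:=H+2\nu1_Z(\xi)\ge\nu.$$

If $Z$ is empty, then $\mathcal N(E)=0$. Otherwise set $\theta=\sqrt{m\nu}\,\mathrm{dist}(\xi,Z)$, so that $|\nabla\theta|^2/2m\le\nu/2$. Differentiating $\|e^\theta e^{-s\tilde H}\Psi\|^2$ in $s$, as in Davies's method [14], gives $\|e^\theta e^{-s\tilde H}e^{-\theta}\|\le e^{-\nu s/2}$. For $\Psi=P_E\Psi$, Duhamel's formula reads

$$\Psi=2\nu\int_0^\infty e^{-s\tilde H}\,1_Z\,e^{sH}\Psi\,ds.$$

Since $\theta=0$ on $Z$, we obtain the Agmon-type estimate

$$\|e^\theta P_E\|\le\frac{2\nu}{\nu/2-E}\le8. \tag{25}$$

We use it with $Z=\{D\le\delta\}$, $\delta\le1/8$, and $\nu$ a fixed multiple of $\delta\varepsilon$. Then $\ell\sqrt{m\nu}$ is comparable to $\sqrt\delta$. The ball of radius $\ell$ around any point of $Z$ lies in $\{D\le2\delta\}$. Hence $e^{-\theta}\le C_\delta\ell^{-3}e^{-\sqrt{m\nu}|\cdot|}*1_{\{D\le2\delta\}}$, and

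$$\int_\Omega e^{-\theta}\le C_\delta|\{D\le2\delta\}|. \tag{26}$$

*Energies above $R$.* Take $\xi=x$, $D=D_e$, $\delta=1/8$ and $\nu=4E$. By Eq. (23), $\tilde H\ge\nu$ when $\varepsilon$ is a large enough multiple of $E$. Equations (8) and (25), with $\Lambda=E$, give

$$|\sigma(\Psi)|\le16E\,\|G_E\|\Big(\int_\Omega e^{-2\theta}\Big)^{1/2}\|\Psi\|.$$

With Eqs. (9), (26) and (20), this becomes

$$\mathcal N(E)\le C(\mu E)^{3/2}|\{W_e\le CE\}|\qquad(E\ge R). \tag{27}$$

*Energies well below $R$.* Take $\xi=y$, $D=D_X$ and $\nu=c\delta\varepsilon\ge4E$, with $\varepsilon\le\varepsilon_a$. Equation (24) gives $H\ge\nu1_{Z^c}$. Any $\Xi=P_E\Xi$ thus satisfies $\|1_{Z^c}\Xi\|^2\le(E/\nu)\|\Xi\|^2$, and Eq. (25) gives

$$\|1_{Z^c}e^{\theta/2}\Xi\|^2\le\|1_{Z^c}\Xi\|\,\|e^\theta\Xi\|\le8(E/\nu)^{1/2}\|\Xi\|^2.$$

We apply this to $\Xi=(H+\varepsilon)\Psi$ and split Eq. (8), with $\Lambda=\varepsilon$, into the regions $y\in Z$ and $y\notin Z$. Using Eqs. (9), (26) and (20),

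$$\mathcal N(E)\le\frac{1+C\varepsilon^2/R^2}{\pi a^3}\;\frac{\big[1+C_\delta(E/\varepsilon)^{1/4}\big]^2}{1-4\delta}\;|\{W_X\le2\varepsilon\}|.$$

Choosing first $\delta$ small, then $\varepsilon/E$ large, and finally $E/R$ small, we find

$$\mathcal N(E)\le\frac{1+\eta}{\pi a^3}|\{W_X\le CE\}|\qquad(E\le cR). \tag{28}$$

Neither upper bound uses Eq. (2).

### C. Lower bounds

Replacing $L$ by a multiple changes neither $\mathcal N/|\Omega|$ nor $\mathcal N_{\rm EL}/|\Omega|$. Indeed, averaging over the original periods is an orthogonal projection that commutes with $H$ and preserves $\sigma$. For any $\lambda$ we may therefore tile $\Omega$ with cubes $J$ of side between $\lambda$ and $2\lambda$.

*Filtering.* A trial state must be projected below $E$ without losing its optical amplitude. Fix an even smooth function $\psi$ supported in $(-1,1)$, with $0\le\psi\le1=\psi(0)$, and set

$$\Pi=\psi\big(\sqrt{H/E}\big)=\int\hat\psi(s)\cos\big(s\sqrt{H/E}\big)\,ds.$$

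Here $\hat\psi$ decays rapidly and $\int\hat\psi=1$.

For a nonnegative Schrödinger operator with locally integrable potential on a Riemannian manifold, $\cos(t\sqrt H)$ enlarges supports by at most $|t|$ (Ref. [15], Theorems 3.3 and 3.4). Our metric is $2m_e|dx|^2+2m_h|dy|^2$. Thus $\cos(s\sqrt{H/E})$ moves the hole by at most $|s|(2m_hE)^{-1/2}$.

Let $\lambda\ge(2m_hE)^{-1/2}$, and let $f\in H^2$ vanish for $y\notin J$. The vector $\big[1-\cos(s\sqrt{H/E})\big](H+\Lambda)f$ is supported where $y$ belongs to a set of volume at most $(1+2|s|)^3|J|$. Its norm is at most $2\|Hf\|+\Lambda(1+s^2)\,d(f)$, where

$$d(f)=\min\big(\|Hf\|/E,\ \|H^{1/2}f\|/E^{1/2}\big).$$

Inserting this in Eq. (8) and integrating over $s$ gives, for $\Lambda\ge R$,

$$|\sigma(f-\Pi f)|\le C(\mu\Lambda)^{3/4}|J|^{1/2}\big[\|Hf\|/\Lambda+d(f)\big]. \tag{29}$$

*Trial states.* Let $\chi_J$ be a smooth cutoff supported in $J$, with $0\le\chi_J\le1$ and $\int\chi_J\ge(1-\eta/8)|J|$. Its first and second derivatives can be bounded by $C/\lambda$ and $C/\lambda^2$. We take

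$$f_J(x,y)=\chi_J(y)\,g_h(y)\,g_e(x)\,e^{-|x-y|/b}. \tag{30}$$

With $\varepsilon=\beta E$ and $\beta\le1/2$, the parameters are as follows.

| Range | $\lambda$ | $b$ | $g_e$ | $g_h$ | $D$, $W$ |
|---|---|---|---|---|---|
| $E\ge R/\beta$ | $\ell_e$ | $\ell_e$ | $w_e$ | $w_h$ | $D_e$, $W_e$ |
| $E\le R$ | $\max(\ell_X,a/8)$ | $a$ | $v$ | $g$ | $D_X$, $W_X$ |

Here $g$ is the function $w$ of the operator $-\Delta/2m_h+V_h+\varepsilon_aQ$ at energy $M\varepsilon/m_h$. Its length $\ell$ equals $\ell_X$, and $g\ge w_X$ by the maximum principle. In both ranges $\lambda\ge(2m_hE)^{-1/2}$.

Appendix B shows that, for small $\delta$ and every cube meeting $\{D\le\delta\}$,

$$|\sigma(f_J-\Pi f_J)|\le C\beta^{1/4}|J|,\qquad\int_J(2-g_e-g_h)\le C\delta|J|. \tag{31}$$

We have $\sigma(f_J)=\int\chi_Jg_eg_h$ and $g_eg_h\ge1-(2-g_e-g_h)$. We can therefore fix $\beta$ and $\delta$ so that $\sigma(\Pi f_J)\ge(1-3\eta/8)|J|$ for these cubes.

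Let $f$ be the sum of their trial states and $\mathcal V$ their total volume. The supports are disjoint, so $\|\Pi f\|^2\le\|f\|^2\le\pi b^3\mathcal V$. Equation (5), applied to $\Pi f$, yields

$$\mathcal N(E)\ge(1-3\eta/8)^2\,\mathcal V/\pi b^3.$$

By Eq. (19) and Markov's inequality, $\mathcal V\ge|\{D\le\delta\}|\ge(1-\eta/4)|\{W\le cE\}|$. The two ranges then give

$$\mathcal N(E)\ge c(\mu E)^{3/2}|\{W_e\le cE\}|\qquad(E\ge CR), \tag{32}$$

$$\mathcal N(E)\ge\frac{1-\eta}{\pi a^3}|\{W_X\le cE\}|\qquad(E\le R). \tag{33}$$

The proof of Eq. (33) uses Eq. (2) only when $\ell_X<a/8$, which cannot occur if $E\le1/Ma^2$.

### D. Matching the two ranges

For $t\ge2R$ we have

$$c(\mu t)^{3/2}|\{W_e\le ct\}|\le\mathcal N_{\rm EL}(2t)\le C(\mu t)^{3/2}|\{W_e\le Ct\}|. \tag{34}$$

The left inequality follows from Eqs. (7) and (21). On the right, the second term of Eq. (13) is bounded using Eq. (7) and $W_g\ge W_e$.

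For the first term, Eq. (19) gives $|\{W_X\le2t\}|\le2|\{U\le4t\}|$. The last set is $\{p*v\ge s\}$ with $s=\varepsilon_a/(\varepsilon_a+4t)$, and on it $p*1_{\{v>s/2\}}\ge s/2$. Since $v\le\varepsilon_a\mathcal L_e$, its volume is at most

$$\frac2s|\{v>s/2\}|\le C\frac tR|\{W_e\le Ct\}|.$$

As $a^{-3}t/R\le C(\mu t)^{3/2}$, Eq. (34) follows.

The upper bound of the theorem is Eq. (28) when $E\le cR$. For larger $E$, apply Eq. (27) at the energy $\max(E,R)\le CE$. For large $\Gamma$, the result is below the left side of Eq. (34) with $2t=\Gamma E$.

For the lower bound, fix a large constant $C_1$ and take $\Gamma\ge C_1$. If $E\ge2C_1R$, Eq. (34) with $t=E/C_1$ and Eq. (32) give $\mathcal N_{\rm EL}(E/\Gamma)\le\mathcal N(E)$. If $E<2C_1R$, we enlarge $\Gamma$ so that $E/\Gamma<3R/4$. Only the 1s term then contributes to $\mathcal N_{\rm EL}(E/\Gamma)$, and Eq. (33) at the energy $\min(E,R)$ gives the bound for large $\Gamma$.

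For $E\le1/(\Gamma Ma^2)$, only Eqs. (28) and (33) are needed, and Eq. (2) is not used. This completes the proof.

## V. Limiting cases

*Homogeneous crystal.* For constant potentials, $U=V_e$ and $W_X=W_g=V_e+V_h$. Equation (13) is then exact.

*A deep pocket.* Let $V_e=V_h$ vanish in a ball of radius $r_0<L/2$ and equal $V_0$ elsewhere. As $V_0\to\infty$, $\min W_g$ tends to $3/\mu r_0^2$. For $\kappa=0$, the absorption threshold tends to $\pi^2/2\mu r_0^2$. The dilation in Eq. (14) therefore cannot be smaller than $\pi^2/6$.

With interaction and $r_0\gg a$, the function $1-v$, and hence $U$, is exponentially small in $r_0/a$ on the ball of radius $r_0/2$. Comparison with the Dirichlet problem on that ball gives $\min W_X\le C/Mr_0^2$ for large enough $r_0/a$. By the theorem, absorption starts below $C/Mr_0^2$, in agreement with the known weak-confinement regime [16]. Averaging the whole Elliott spectrum over $W_g$ would misplace this threshold by a factor of order $M/\mu$, which is unbounded. This is why Eq. (13) contains a second effective potential.

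*Staggered band edges.* Let $\kappa=0$, let $V_e=V_0$ on one half of the cell and $0$ on the other, and let $V_h=V_0-V_e$. As $V_0\to\infty$, both ground-state energies stay bounded. Both ground states are positive, so $\mathcal N(E)>0$ above a fixed energy. Each landscape, however, is $O(V_0^{-1/2})$ in its barrier, so $\min W_g\to\infty$. The effective gap misses this tunneling absorption, and Eq. (2) cannot simply be dropped at all energies.

## VI. Conclusion

We have derived a landscape formula for absorption by interacting electron-hole pairs, and proved that it bounds the exact integrated spectrum from both sides. The bounds hold from the bottom of the exciton tail to the high-energy continuum, uniformly in the disorder, the masses and the Coulomb strength. They also give a rigorous basis to the formula of Ref. [7].

The law has the same kind of limitations as the landscape laws for the density of states. It concerns an integrated quantity. We have not computed $\Gamma$, and the proof would give a large value. Since energies are measured from the lowest band edge, the theorem does not certify Urbach energies on the meV scale. No numerical test of Eq. (13) is reported here.

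A comparison with two-particle simulations [2,3] would show which dilation is needed in practice. The interacting problem with position-dependent masses or permittivity remains open, as does a law that includes tunneling between staggered band edges.

## Appendix A: Proof of the one-particle estimates

*Equation (17).* The kernel $k=k_\lambda$ satisfies $|\nabla k|\le k/2\lambda$ and $-\tfrac32k\le\lambda^2\Delta k\le\tfrac14k$. Multiplying Eq. (16) by $w$ gives

$$\mathcal E[w]=q-\tfrac12\ell^2\Delta(1-w^2).$$

We integrate against $k(\cdot-z)$, move the Laplacian onto $k$, and use $0\le1-w^2\le2q$. This proves the first two inequalities.

The third is a weighted form of Céa's lemma. Set $X_\zeta=(1-\zeta,\ \ell\nabla\zeta,\ \sqrt{V/\varepsilon}\,\zeta)$ and $\|X_\zeta\|^2=\langle\mathcal E[\zeta]\rangle$, which we may assume finite. Testing Eq. (16) with $k(\zeta-w)$ yields

$$\big|\langle X_w\cdot(X_\zeta-X_w)\rangle\big|=\ell^2\Big|\int(\zeta-w)\nabla w\cdot\nabla k\Big|\le\tfrac12\|X_w\|\big(\|X_w\|+\|X_\zeta\|\big).$$

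Hence $\|X_w\|\le3\|X_\zeta\|$.

*Equation (18).* We may replace $F$ by $|F|$. Let $\bar F=\langle F\rangle_{z,\ell}$. The Poincaré inequality

$$\langle(F-\bar F)^2\rangle\le C\ell^2\langle|\nabla F|^2\rangle$$

holds for the weight $e^{-|r|/2\ell}$, where it expresses the gap between the first two hydrogen levels. It therefore holds for the comparable weight $k_\ell$. Equation (17) with $\zeta=F/\bar F$ then gives

$$\bar F^2D(z)\le C\langle\ell^2|\nabla F|^2+VF^2/\varepsilon\rangle.$$

Adding the Poincaré inequality and using $D\le1$ proves the local bound. Integration over $z$ gives $h\ge c\varepsilon\,k_\ell*D$. Finally, $k_\ell*D\ge cD$ because $|\nabla D|\le D/2\ell$.

*Equation (19).* We adapt Garsia's proof of the maximal ergodic theorem [17]. The case $V=0$ is trivial. The operator $T=\varepsilon(h+\varepsilon)^{-1}$ preserves positivity and does not increase the integral of a nonnegative function. Let $f=(\mathcal L-1/t)_+$. From $\mathcal L=T\mathcal L+w/\varepsilon$ we get

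$$\mathcal L-1/t\le Tf+1/\varepsilon-q/t.$$

The integral of the left side over $A$ is $\int_\Omega f$, which is at least $\int_ATf$. Hence

$$\int_Aq\le(t/\varepsilon)|A|\qquad\text{for every }\varepsilon>0. \tag{A1}$$

As $\varepsilon\to\infty$, $\varepsilon q=TV$ tends to $V$ in $L^2(\Omega)$. This gives the first inequality.

For the second, let primes refer to the energy $\varepsilon'=\varepsilon/16$. Let $Y_\varepsilon$ be the Yukawa kernel of $\varepsilon(-\Delta/2m+\varepsilon)^{-1}$. Then $q'=Y_{\varepsilon'}*(Vw'/\varepsilon')$. We have $k_\ell\le CY_{2\varepsilon'}$, because this kernel has decay length $\sqrt8\,\ell>2\ell$. The resolvent identity gives $Y_{2\varepsilon'}*Y_{\varepsilon'}\le2Y_{\varepsilon'}$. Consequently $D\le k_\ell*q'\le Cq'$, and Eq. (A1) at $\varepsilon'$ concludes.

*Equation (20).* Wherever $D\le\delta$, we have $k_\ell*1_{\{w>1/2\}}\ge1-2\delta$. We integrate over that set and note that $w>1/2$ implies $W<2\varepsilon$.

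## Appendix B: Estimates for the trial states

We prove Eq. (31). Write $u=\chi_Jg_h$ and $\varphi=e^{-|\rho|/b}$. The functions $g_e$ and $g_h$ have bounded gradients and Laplacians, so $f_J\in H^2$, and

$$Hf_J=(h_hu)g_e\varphi+u(h_eg_e)\varphi+ug_e\,h_0\varphi-\frac u{m_e}\nabla g_e\cdot\nabla\varphi+\frac{g_e}{m_h}\nabla u\cdot\nabla\varphi. \tag{B1}$$

We shall use $|\nabla\varphi|=\varphi/b$, $\|\varphi\|^2=\pi b^3$, and

$$h_hu=\chi_Jh_hg_h-\nabla\chi_J\cdot\nabla g_h/m_h-g_h\Delta\chi_J/2m_h.$$

### 1. The range $E\ge R/\beta$

Here $b=\lambda\le a$ and $|h_jw_j|\le\varepsilon$. Equation (17) gives $\langle|\nabla w_j|^2/m_j\rangle_{z,\lambda}\le C\varepsilon$ for every $z$. Also $1/m_j\lambda^2\le2\varepsilon$ and $\varphi^2\le C\lambda^3k_\lambda$. Finally,

$$h_0\varphi=\Big[R-\frac1{2\mu b^2}+\Big(\frac1{\mu b}-\kappa\Big)\frac1{|\rho|}\Big]\varphi$$

has norm at most $C\varepsilon\lambda^{3/2}$. Each term of Eq. (B1) therefore has norm at most $C\varepsilon\lambda^3$.

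Equation (29) with $\Lambda=E$ bounds the filtering error by $C\beta(\mu E\lambda^2)^{3/4}|J|\le C\beta^{1/4}|J|$. The second part of Eq. (31) follows from the first inequality in Eq. (21).

### 2. The range $E\le R$

Equation (17) for $g$, together with $1/m_h\lambda^2\le4\varepsilon$ and $h_hg=(M\varepsilon/m_h)(1-g)-\varepsilon_aQg$, gives

$$\int\big[|\nabla u|^2/m_h+(V_h+\varepsilon_aQ)u^2\big]\le C\varepsilon|J|,\qquad\|h_hu\|^2\le CR\varepsilon|J|. \tag{B2}$$

Equations (4), (22) and (B2) imply $\langle f_J|H|f_J\rangle\le Ca^3\varepsilon|J|$.

In Eq. (B1) we now have $h_0\varphi=0$. Moreover $p*(h_ev)^2\le\varepsilon_a^2Q$ and $1/m_ja^2\le2R$. By Eqs. (22) and (B2), each remaining term has squared norm at most $Ca^3R\varepsilon|J|$. Equation (29) with $\Lambda=R$ then bounds the filtering error by $C\beta^{1/2}|J|$.

It remains to bound $\int_J(2-g-v)$. Let $z\in J$ satisfy $D_X(z)\le\delta$.

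*Case $\ell_X\ge a/8$.* Equation (17) gives $\int_J(q_X+\mathcal E_X[w_X])\le C\delta|J|$. This controls $1-g\le q_X$. Since $Q\le U/\varepsilon$, it also controls

$$Q\le Qw_X^2+2q_X\le\mathcal E_X[w_X]+2q_X.$$

The side of $J$ is at least $a/8$, so $\int_J(1-v)\le C\int_JQ\le C\delta|J|$.

*Case $\ell_X<a/8$.* On the ball of radius $\ell_X$ around $z$, the mean of $q_X+Uw_X^2/\varepsilon$ is at most $C\delta$. For small $\delta$, the mean of $w_X^2$ is thus at least $1/2$. By Eq. (22), $U\ge c\varepsilon_aQ(z)$ on this ball. Hence

$$\varepsilon_aQ(z)\le C\delta\varepsilon.$$

We now apply Eq. (17) to $g$, with $\zeta=v$ and $\lambda=a/8$. Using Eq. (2),

$$\langle1-g\rangle_{z,a/8}\le\frac C\varepsilon\Big\langle\varepsilon_a(1-v)+\frac{|\nabla v|^2}{m_e}+KV_ev^2+\varepsilon_aQ\Big\rangle_{z,a/8}\le\frac{C\varepsilon_aQ(z)}\varepsilon\le C\delta.$$

The middle step uses Eq. (22), $k_{a/8}\le Cp$, and $Q(r)\le e^{2|r-z|/a}Q(z)$, the last exponential being integrable against $k_{a/8}$. Likewise, $\langle1-v\rangle_{z,a/8}\le CQ(z)\le C\delta$. This proves Eq. (31).

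## Appendix C: Position-dependent masses

Let $\kappa=0$. Suppose that the periodic masses $m_j(r)$ lie between $m_j/\tau$ and $\tau m_j$. Hats denote quantities built from $\hat h_j=-\nabla\cdot[2m_j(r)]^{-1}\nabla+V_j$. The formula of Ref. [7] integrates to

$$\hat{\mathcal N}_{\rm WWL}(E)=\frac1{6\pi^2}\int_\Omega\big[2\mu(r)(E-\hat W_g)\big]_+^{3/2}\,dr.$$

We show that Eq. (15) holds for the hatted quantities, with $\Gamma=\Gamma(K,\tau)$. In this appendix, constants may also depend on $\tau$.

*Exact spectra.* At each Bloch vector, $\hat h_h\le K'\hat h_e$ with $K'=\max(K,\tau^2)$. An electron eigenstate of energy at most $E$ thus has at least half of its weight on hole eigenstates of energy at most $2K'E$. Its total weight on all hole eigenstates is one. If $\hat I$ is the zone-averaged number of electron states below a given energy, then

$$\tfrac12\hat I\big(E/(1+2K')\big)\le\hat{\mathcal N}(E)\le\hat I(E).$$

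The same bounds hold for constant masses, and the min-max principle gives $I(E/\tau)\le\hat I(E)\le I(\tau E)$. Hence $\hat{\mathcal N}$ and $\mathcal N$ agree up to constant factors and dilations.

*From $W_e$ to $\hat W_g$.* Define $\hat w_j$ at energy $\tau\varepsilon$, so that the local lengths $\hat\ell_j(r)$ do not exceed $\ell_e$. The proof of the last inequality in Eq. (17) then applies unchanged. Taking $\zeta=w_e$ gives

$$\langle\hat q_e^2+\hat q_h^2\rangle_{z,\ell_e}\le CD_e(z).$$

The argument for Eq. (21) yields $|\{W_e\le t\}|\le2|\{\hat W_g\le Ct\}|$.

*From $\hat W_e$ to $W_e$.* Equation (A1) holds for $\hat h_e$ with the same proof. By Aronson's theorem [18], the heat kernel of $\hat h_e-V_e$ at time $s$ is at least $c(m_e/s)^{3/2}e^{-Cm_e|r-r'|^2/s}$. For $\varepsilon'$ a small enough multiple of $\varepsilon$, this implies $k_{\ell_e}(r-r')\le C\hat Y_{2\varepsilon'}(r,r')$. The resolvent identity gives, as in Appendix A,

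$$\langle\hat q'+V_e\hat w'/\varepsilon'\rangle_{z,\ell_e}\le C\hat q'(z).$$

Testing $(\hat h_e-V_e+\varepsilon')\hat q'=V_e\hat w'$ with $k_{\ell_e}\hat q'$ bounds $\ell_e^2\langle|\nabla\hat q'|^2\rangle_{z,\ell_e}$ by the same quantity. Equation (17) with $\zeta=\hat w'$ therefore gives $D_e\le C\hat q'$. Combining Eqs. (A1) and (20), with $\varepsilon$ a large multiple of $t$, we obtain $|\{\hat W_e\le t\}|\le4|\{W_e\le Ct\}|$.

Since $\hat W_g\ge\hat W_e$, these comparisons and Eqs. (27) and (32) show that both $\hat{\mathcal N}$ and $\hat{\mathcal N}_{\rm WWL}$ agree with $(\mu E)^{3/2}|\{W_e\le E\}|$ up to constant factors and dilations. The factors are absorbed as in Eq. (15).
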